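\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\theta_{\rm tr}}

\begin{document}
\title{Correlation functions of the nonextensive Bose gas without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the correlation function of the three-dimensional ideal Bose gas in nonextensive statistical mechanics without factorizing the partition function. The ensemble of $N$ particles exists only when $\theta=N(q-1)<2/3$, and we take the thermodynamic limit for every finite $\theta$ below this bound. At all temperatures and all nonzero distances the correlation function decreases strictly with $\theta$. The weakening of correlations found earlier in the factorization approach is therefore also a property of the exact theory. Unlike in that approach, the critical behavior depends on $q$. Condensation is continuous for $\theta\le\tr=4\zeta(3/2)/[15\zeta(5/2)]\approx0.519$. For larger $\theta$ it is of first order, with a bounded correlation length. At $\tr$ the correlation length exponent changes from $1$ to $1/2$, and the correlations on the scale of the system follow an explicit law that differs from the canonical one.

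\medskip\noindent PACS number(s): 05.30.-d, 05.70.Fh
\end{abstract}
\maketitle

\section{Introduction}

Nonextensive statistical mechanics \cite{T} is built on the entropy
\begin{equation}
S_q=\frac{1-\sum_ip_i^q}{q-1},
\end{equation}
where $i$ labels the states and Boltzmann's constant is set to one. Its extremum at fixed $\sum_ip_i^qE_i$ is \cite{CT}
\begin{equation}
p_i=Z_q^{-1}\,[1+(q-1)\beta E_i]_+^{1/(1-q)},\qquad [x]_+=\max(x,0).
\end{equation}
Normalized averages \cite{TMP} are then taken with weights proportional to $p_i^q$, that is, to
\begin{equation}
W(E_i)=[1+(q-1)\beta E_i]_+^{q/(1-q)}. \label{W}
\end{equation}
These weights do not split into a product over single-particle levels. Most work on Bose-Einstein condensation has therefore relied on an expansion in $q-1$ or on the factorization approximation \cite{BDG,Sal,TT,Mil}, in which
\begin{equation}
\langle n\rangle=\frac{1}{[1+(q-1)\beta(\varepsilon-\mu)]^{1/(q-1)}-1}. \label{fact}
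\end{equation}

Starting from Eq.~(\ref{fact}), Ubriaco \cite{U} calculated the correlation function for $q=5/4$, $4/3$ and $3/2$. He concluded that the correlation length is shorter than at $q=1$ and that the critical exponents do not depend on $q$. Since nonextensive statistics is expected to favor long range correlations, he attributed their weakening to the approximation, and he left the exact problem open. Exact representations of nonextensive averages as integrals over Gibbs averages are available \cite{RML,Has}. To our knowledge they have not been used to determine the correlation function or the order of the transition in the thermodynamic limit.

The exact problem has a restriction that Eq.~(\ref{fact}) hides. For $N$ particles in a box the number of states below energy $E$ grows as $E^{3N/2}$, so $Z_q$ is finite only if $N(q-1)<2/3$, as in the classical gas \cite{BL}. In particular, the grand canonical sum diverges for every $q>1$. We therefore fix $N$ and take the limit
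\begin{equation}
N\to\infty,\qquad N(q-1)\to\theta,\qquad -\infty<\theta<2/3. \label{lim}
\end{equation}
Parvan \cite{Par} used this scaling for the classical ideal gas. For $q<1$ it describes a heat bath comparable in size to the system \cite{PP}. The general principle that such ensembles select an energy by maximizing the entropy plus the logarithm of the weight is also known \cite{CH,CETT}. So are the facts that constraints can change critical exponents \cite{Fi}, and that the Berlin-Kac spin model has a tricritical point in Tsallis statistics \cite{BPG}.

In this paper we solve the problem left open in Ref.~\cite{U} throughout the range (\ref{lim}). In Sec.~\ref{2} we derive the limiting correlation function and show that it decreases with $\theta$ at every distance. We then obtain the complete phase diagram, which has a tricritical point and a first-order line, and we find the finite-size scaling law at the tricritical point. Section~\ref{3} contains our conclusions.

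\section{Correlation functions}\label{2}

Consider $N$ free bosons of mass $M$ in a periodic cube of side $L$, at fixed density $\rho=N/L^3$ and temperature $T=1/\beta$. The levels are $\varepsilon_{\bf k}=\hbar^2k^2/2M$, with ${\bf k}=2\pi{\bf m}/L$ and ${\bf m}\in\mathbb Z^3$. The correlation function is
\begin{equation}
G_N({\bf R})=L^{-3}\sum_{\bf k}\langle n_{\bf k}\rangle e^{i{\bf k\cdot R}},
\end{equation}
where the average uses the weights (\ref{W}). Nothing below changes if $p_i$ is used in place of $p_i^q$. We write $C$ and $c$ for positive constants independent of $N$.

We need the standard functions of the Boltzmann-Gibbs Bose gas at a temperature $t$ \cite{ZUK,Pat}. Let $\lambda_t=(2\pi\hbar^2/Mt)^{1/2}$ and $g_\nu(z)=\sum_{j\ge1}z^j/j^\nu$. The critical temperature $T_c$ and $\lambda_c=\lambda_{T_c}$ are fixed by $\rho\lambda_c^3=\zeta(3/2)$. Put $\alpha(t)=0$ for $t\le T_c$, and define $\alpha(t)$ by $g_{3/2}(e^{-\alpha})=\rho\lambda_t^3$ for $t>T_c$. The energy, entropy and specific heat per particle are
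\begin{equation}
u(t)=\frac{3t\,g_{5/2}(e^{-\alpha})}{2\rho\lambda_t^3},\qquad
s(t)=\frac{5u}{3t}+\alpha,\qquad c_V=u'=ts'>0 .
\end{equation}
The ratio $u/t$ is less than $3/2$ and tends to $3/2$ as $t\to\infty$. The condensate density is $\rho_0(t)=\rho[1-(t/T_c)^{3/2}]_+$, and the correlation function is
\begin{align}
G_{BE}({\bf R};t)&=\rho-\int\frac{d^3k}{(2\pi)^3}\,\frac{1-\cos{\bf k\cdot R}}{e^{\varepsilon_{\bf k}/t+\alpha}-1}\label{GBE1}\\
&=\rho_0(t)+\lambda_t^{-3}\sum_{j\ge1}j^{-3/2}e^{-j\alpha-\pi R^2/(j\lambda_t^2)} .\label{GBE2}
\end{align}

In the limit (\ref{lim}), $N^{-1}\ln W(NU)$ tends to
\begin{equation}
\omega(U)=-\theta^{-1}\ln(1+\theta U/T),
\end{equation}
uniformly on compact subsets of $\{U\ge0:\ T+\theta U>0\}$. For $\theta=0$ this means $\omega=-U/T$. Define
\begin{equation}
\Psi(t)=s(t)+\omega(u(t)),\qquad F(t)=t-\theta u(t),
\end{equation}
so that
\begin{equation}
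\Psi'(t)=\frac{c_V(t)\,[T-F(t)]}{t\,[T+\theta u(t)]}. \label{Psi}
\end{equation}
Since $F(0)=0$ and $F(t)/t\to1-3\theta/2>0$, the function $\Psi$ attains its maximum at a root of
\begin{equation}
t=T+\theta u(t). \label{root}
\end{equation}
In Sec.~\ref{crit} we show, by an independent argument, that the maximizer is unique except on one line of the $(\theta,T)$ plane, where there are two. Our first result is the following.

\emph{If $T_*$ is the unique maximizer of $\Psi$, then for every ${\bf R}$}
\begin{equation}
G_N({\bf R})\to G({\bf R})=G_{BE}({\bf R};T_*),\qquad \langle n_0\rangle/L^3\to\rho_0(T_*). \label{main}
\end{equation}
\emph{If there are two maximizers, every limit point is a convex combination of the two corresponding limits.}

We prove this by counting states. Because $\varepsilon_0=0$, a state is a choice of the $n_{\bf k}$ with ${\bf k}\ne0$, subject only to $N'=\sum_{{\bf k}\ne0}n_{\bf k}\le N$. For any $\alpha\ge0$, let $P_{t,\alpha}$ be the product measure that gives an unconstrained configuration the probability $e^{-E/t-\alpha N'}/\Xi(t,\alpha)$, where
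\begin{equation}
\Xi(t,\alpha)=\prod_{{\bf k}\ne0}\left(1-e^{-\varepsilon_{\bf k}/t-\alpha}\right)^{-1},\qquad
\frac{\ln\Xi}{N}\to\frac{g_{5/2}(e^{-\alpha})}{\rho\lambda_t^3}.
\end{equation}
For a continuous function with $|f({\bf k})|\le C\varepsilon_{\bf k}$, set
\begin{equation}
S_f=\frac1N\sum_{{\bf k}\ne0}f({\bf k})n_{\bf k},\qquad
\bar f(t)=\frac1\rho\int\frac{d^3k}{(2\pi)^3}\frac{f({\bf k})}{e^{\varepsilon_{\bf k}/t+\alpha(t)}-1}.
\end{equation}
For small $|\chi|$ we have $\varepsilon_{\bf k}/t-\chi f\ge\varepsilon_{\bf k}/2t$. Hence $N^{-1}$ times the logarithm of the mean of $e^{\chi NS_f}$ under $P_{t,\alpha(t)}$ is a convergent Riemann sum, even when $\alpha(t)=0$. Its limit has derivative $\bar f(t)$ at $\chi=0$. The exponential Chebyshev inequality then gives, for each $\delta>0$,
\begin{equation}
P_{t,\alpha(t)}\left(|S_f-\bar f(t)|>\delta\right)\le e^{-cN}. \label{conc}
\end{equation}

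If $\mathcal A$ is a set of states with $E\le NU$, then $e^{(NU-E)/t+\alpha(N-N')}\ge1$ on $\mathcal A$. Therefore
\begin{equation}
|\mathcal A|\le e^{N(U/t+\alpha)}\,\Xi(t,\alpha)\,P_{t,\alpha}(\mathcal A). \label{count}
\end{equation}
For $U=u(t)$ and $\alpha=\alpha(t)$ the factor in front of the probability is $e^{N[s(t)+o(1)]}$.

For a matching lower bound, take $\alpha'$ slightly larger than $\alpha(t)$. Under $P_{t,\alpha'}$ the variances of $E/N$ and $N'/N$ are $O(1/N)$, and the mean of $N'/N$ tends to a number below one. As $\alpha'\downarrow\alpha(t)$, the limiting means of $E/N$ and $\alpha'N'/N$ approach $u(t)$ and $\alpha(t)$. We can thus fix $\alpha'$ so that, with probability tending to one, a configuration has $N'\le N$, has $|E/N-u(t)|<\delta$, and has individual probability at most $e^{-N[s(t)-\delta]}$. There must be at least $\frac12e^{N[s(t)-\delta]}$ such states, and so
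\begin{equation}
\sum_iW(E_i)\ge e^{N[\max\Psi-o(1)]}. \label{low}
\end{equation}

Next we exclude large energies. For $U\ge T_c$, use Eq.~(\ref{count}) with $t=U$ and $e^{-\alpha}=\frac12(T_c/U)^{3/2}$. Then $\ln\Xi\le2e^{-\alpha}(1+L/\lambda_t)^3\le CN$ uniformly in $U$, so at most $(CU^{3/2})^N$ states have $E\le NU$. Fix $\theta'$ with $\max(\theta,0)<\theta'<2/3$. For large $N$,
\[
W(NU)\le(1+\theta'U/T)^{-qN/\theta'} .
\]
Since $1/\theta'>3/2$, a sum over the shells $2^jU_1<E/N\le2^{j+1}U_1$ shows that the states with $E>NU_1$ have total weight at most $e^{-N}$, provided $U_1$ is large. When $\theta<0$ we take instead $U_1$ just below the cutoff $T/|\theta|$. At most $C^N$ states above it have nonzero weight, and $\omega(U_1)$ is as negative as we wish. In both cases the sum of all weights is at least $W(0)=1$, so the event $\mathcal D=\{E\le NU_1\}$ has probability at least $1-e^{-cN}$.

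Now divide $[0,U_1]$ into finitely many short intervals. Apply Eq.~(\ref{count}) to each, with $u(t)$ equal to its upper end point. The states in that interval have total weight at most $e^{N[\Psi(t)+\delta]}$, where $\delta$ is small with the length of the intervals. By Eq.~(\ref{low}), $E/N$ is therefore arbitrarily close to $u(t)$ for a maximizer $t$, except with exponentially small probability. For such a $t$, Eqs.~(\ref{conc}) and (\ref{count}) bound the weight of the states with $|E/N-u(t)|<\delta'$ and $|S_f-\bar f(t)|>\delta$ by
\[
\exp\{N[\max\Psi+C\delta'-c+o(1)]\},
\]
with $c$ independent of $\delta'$. This is negligible for small $\delta'$, so $S_f$ is close to $\bar f(t)$ as well. For $f=1-\cos{\bf k\cdot R}$ we have $0\le S_f\le2$ and $G_N({\bf R})=\rho(1-\langle S_f\rangle)$. Comparison with Eq.~(\ref{GBE1}) gives the first limit in Eq.~(\ref{main}).

For the second limit, note that $-d\ln W/dE\ge c$ on $[0,NU_1]$. Moving $j$ particles from the level ${\bf k}$ to the level $0$ is an injective map on the states with $n_{\bf k}\ge j$. On $\mathcal D$ it multiplies the weight by at least $e^{cj\varepsilon_{\bf k}}$. Hence
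\begin{equation}
{\rm Prob}(n_{\bf k}\ge j,\ \mathcal D)\le e^{-cj\varepsilon_{\bf k}},\qquad
\langle n_{\bf k}1_{\mathcal D}\rangle\le C/k^2 . \label{IR}
\end{equation}
For $f=\min(1,k^2/\delta^2)$ it follows that $0\le\langle N'/N-S_f\rangle\le C\delta+o(1)$. Letting $N\to\infty$ and then $\delta\to0$ completes the proof.

\subsection{Correlation length}

We first show that $T_*$ increases strictly with $\theta$. The derivative $\omega'(U)=-1/(T+\theta U)$ increases strictly with $\theta$ for $U>0$. Suppose that $\theta_1<\theta_2$ had maximizers $t_1>t_2$. The difference $\Psi(t_1)-\Psi(t_2)$ is nonnegative at $\theta_1$, so it would be positive at $\theta_2$, which is a contradiction. The equality $t_1=t_2$ is excluded by Eq.~(\ref{root}).

Next, $G_{BE}({\bf R};t)$ decreases strictly with $t$ for ${\bf R}\ne0$. For $t\le T_c$ this is evident from Eq.~(\ref{GBE1}). For $t\ge T_c$, Eq.~(\ref{GBE2}) expresses $G_{BE}/\rho$ as the mean of $e^{-\pi R^2/(j\lambda_t^2)}$ over a distribution proportional to $j^{-3/2}e^{-j\alpha}$. Raising $t$ lowers $\lambda_t$. It also raises $\alpha$, which shifts the distribution to smaller $j$. Both changes lower the mean. We conclude that, \emph{for every $T>0$ and every ${\bf R}\ne0$,}
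\begin{equation}
G({\bf R})\big|_{\theta_2}<G({\bf R})\big|_{\theta_1}\qquad\text{whenever }\ \theta_1<\theta_2<2/3. \label{mono}
\end{equation}
Where there are two maximizers, this holds for every limit point. As $T_*=T$ at $\theta=0$, the gas is less correlated than the standard one for $\theta>0$, and more correlated for $\theta<0$.

In the normal phase $T_*>T_c$, the known large distance form of $G_{BE}$ \cite{Pat} gives
\begin{equation}
G({\bf R})\sim\frac{e^{-R/\xi}}{R\lambda_{T_*}^2},\qquad
\xi=\frac{\lambda_{T_*}}{2\sqrt{\pi\alpha(T_*)}} . \label{xi}
\end{equation}
The decay is exponential, and $\xi$ decreases strictly with $\theta$. At high temperature $T_*\sim T/(1-3\theta/2)$.

For comparison, the inequality for $\xi$ found in Ref.~\cite{U} holds in the factorized model for every real $q$ in $(1,5/3)$, the range in which the density is finite. Indeed, Eq.~(\ref{fact}) is a function of $v=\beta\varepsilon+\alpha$, with $\alpha=-\beta\mu$, that decreases with $v$ and increases with $q$. At fixed density in the normal phase, $\alpha$ therefore increases with $q$. The only singularity in ${\rm Re}\,v\ge0$ is the pole $1/v$, since $|1+(q-1)v|>1$ at all other points of that half plane. Shifting the contour of the radial Fourier integral past this pole gives $\xi=\lambda_T/2\sqrt{\pi\alpha}$, which decreases with $q$. The agreement with the exact theory is only in the sign of the effect. In the limit (\ref{lim}), Eq.~(\ref{fact}) reduces to the Bose-Einstein distribution and has no dependence on $\theta$.

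\subsection{Critical behavior}\label{crit}

Since $F'=1-\theta c_V$, the phase diagram is determined by the shape of $c_V(t)$. Below $T_c$,
\begin{equation}
c_V=\frac{15\gamma}{4}\left(\frac t{T_c}\right)^{3/2},\qquad\gamma=\frac{\zeta(5/2)}{\zeta(3/2)} .
\end{equation}
Above $T_c$, the specific heat falls strictly from $15\gamma/4$ to $3/2$. This is familiar from plots \cite{Pat}. We give a proof, because the number of transitions depends on it.

The main step is to show that
\begin{equation}
K=\frac1{g_{3/2}(z)}-\frac1{g_{1/2}(z)}
=\frac{\sum_{n\ge2}(1-1/n)\,n^{-1/2}z^n}{\sum_{n\ge2}\sigma_n\,n^{-1/2}z^n} \label{K}
\end{equation}
is nondecreasing on $0<z<1$. Here $2n^{-3/2}\sigma_n$ denotes the coefficient of $z^n$ in $g_{3/2}^2$, and we used $2g_{1/2}g_{3/2}=z\,d(g_{3/2}^2)/dz$. The function $g_{3/2}$ is analytic off $[1,\infty)$ and grows as a power of $\ln|z|$. Its boundary value at $z=e^v+i0$ is $B(v)+2i\sqrt{\pi v}$, with $B$ real and continuous \cite{Erd}. Wrapping the Cauchy contour for $g_{3/2}^2$ around the cut gives, for all $n\ge1$,
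\begin{equation}
\sigma_n=\sigma(1/n),\qquad\sigma(w)=\frac2{\sqrt\pi}\int_0^\infty v^{1/2}e^{-v}B(wv)\,dv .
\end{equation}
The formula $g_{-1/2}(e^v)=\Gamma(3/2)\sum_{j\in\mathbb Z}(2\pi ij-v)^{-3/2}$ \cite{Erd} has a purely imaginary $j=0$ term on the cut. Hence
\begin{equation}
B''(v)=\sqrt\pi\sum_{j\ge1}{\rm Re}\,(2\pi ij-v)^{-3/2}<0\qquad(v>0),
\end{equation}
because each $2\pi ij-v$ has its argument between $\pi/2$ and $\pi$. Thus $\sigma(w)$ is concave. Also $\sigma(1)=0$, since $g_{3/2}^2$ has no linear term. It follows that $\sigma(w)/(1-w)$ is nondecreasing in $w$, so the ratio $(1-1/n)/\sigma_n$ is nondecreasing in $n$. By Eq.~(\ref{K}), $K$ is the mean of this ratio with the positive weights $\sigma_nn^{-1/2}z^n$. Raising $z$ shifts these weights to larger $n$. Therefore $K$ is nondecreasing, and it runs from $2^{-3/2}$ to $1/\zeta(3/2)$.

Now regard $K$ as a function of $x=\rho\lambda_t^3=g_{3/2}$. We have $dg_{5/2}/dx=g_{3/2}/g_{1/2}=1-xK$, and so
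\begin{equation}
c_V=\frac{15g_{5/2}}{4g_{3/2}}-\frac{9g_{3/2}}{4g_{1/2}}
=\frac32+\frac94xK-\frac{15}{4x}\int_0^xx'K(x')\,dx' . \label{cV}
\end{equation}
Differentiation gives
\begin{equation}
\frac{dc_V}{dx}=\frac94xK'-\frac32K+\frac{15}{4x^2}\int_0^xx'K\,dx'
\ge\frac{15}{8}\,2^{-3/2}-\frac{3}{2\zeta(3/2)}>0.08 .
\end{equation}
As $x$ decreases with $t$, the claim is proved.

To describe the neighborhood of $T_c$ we use Robinson's expansion \cite{Rob},
\begin{equation}
g_{5/2}(e^{-\alpha})=\zeta(5/2)-\zeta(3/2)\,\alpha+\tfrac43\sqrt\pi\,\alpha^{3/2}+O(\alpha^2), \label{Rob}
\end{equation}
and its derivatives. With $\Delta=(t-T_c)/T_c$, they give $2\sqrt{\pi\alpha}\sim\frac32\zeta(3/2)\Delta$ for $\Delta\downarrow0$. On the two sides of $T_c$ they give
\begin{equation}
c_V=\frac{1-a_\pm|\Delta|+o(\Delta)}{\tr},\qquad
a_-=\frac32,\qquad a_+=\frac{9\zeta(3/2)^3}{20\pi\zeta(5/2)}-\frac32\approx0.404, \label{cusp}
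\end{equation}
where
\begin{equation}
\tr=\frac1{c_V(T_c)}=\frac{4\zeta(3/2)}{15\zeta(5/2)}\approx0.519 .
\end{equation}
There are three regimes.

(i) For $\theta<\tr$ we have $F'>0$, so Eq.~(\ref{root}) has one root. The transition is continuous and occurs at
\begin{equation}
T_\theta=F(T_c)=T_c\left(1-\frac{2\theta}{5\tr}\right).
\end{equation}
Near it $T_*-T_c\sim(T-T_\theta)/(1-\theta/\tr)$. Above and below $T_\theta$, respectively,
\begin{equation}
\xi\sim\frac{2\lambda_c}{3\zeta(3/2)}\,\frac{(1-\theta/\tr)\,T_c}{T-T_\theta},\qquad
\frac{\rho_0}{\rho}\sim\frac32\,\frac{T_\theta-T}{(1-\theta/\tr)\,T_c} .
\end{equation}
These are the standard exponents, with amplitudes that depend on $\theta$.

(ii) For $\theta=\tr$ the function $F$ is still strictly increasing, but $F'(T_c)=0$. The transition is continuous and occurs at $T_\theta=\frac35T_c$. Integrating Eq.~(\ref{cusp}) gives $|T-T_\theta|\sim\frac12a_\pm T_c\Delta^2$ at $t=T_*$. Hence
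\begin{equation}
\xi\sim\frac{2\lambda_c}{3\zeta(3/2)}\left[\frac{a_+T_c}{2(T-T_\theta)}\right]^{1/2},\qquad
\frac{\rho_0}{\rho}\sim\left[\frac{3(T_\theta-T)}{T_c}\right]^{1/2}.
\end{equation}
The specific heat $du(T_*)/dT=c_V/(1-\theta c_V)$, which is finite in regime (i), now diverges as $|T-T_\theta|^{-1/2}$.

(iii) For $\tr<\theta<2/3$ the equation $c_V=1/\theta$ has exactly two roots, $t_1<T_c<t_2$. The positive function $F$ decreases between them and increases elsewhere. By Eq.~(\ref{Psi}), $\Psi$ has a local maximum $t_-<t_1$ when $T<F(t_1)$ and a local maximum $t_+>t_2$ when $T>F(t_2)$. It has no others. In the interval where both exist,
\begin{equation}
\frac d{dT}\left[\Psi(t_+)-\Psi(t_-)\right]=\int_{u(t_-)}^{u(t_+)}\frac{dU}{(T+\theta U)^2}>0 .
\end{equation}
By Eq.~(\ref{Psi}) again, the difference is negative at $T=F(t_2)$ and positive at $T=F(t_1)$. It therefore vanishes at exactly one temperature, where $T_*$ jumps from $t_-$ to $t_+$. \emph{The condensation is of first order.} Since $(t_1/T_c)^{3/2}=\tr/\theta$, the condensate fraction drops to zero from a value larger than $1-\tr/\theta$. Throughout the normal phase $T_*>t_2>T_c$, so the correlation length (\ref{xi}) is bounded.

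\subsection{Correlations on the scale of the system}

At a continuous transition, Eq.~(\ref{main}) gives $G({\bf R})\sim1/(R\lambda_c^2)$ for every $\theta\le\tr$. Distances of order $L$ can still distinguish the ensembles. To study them we set $q=1+\theta/N$ and $T=T_\theta$, with $0<\theta\le\tr$.

Let $X_{\bf m}$, ${\bf m}\ne0$, be independent exponential variables of mean one, with joint law $P$. Put $\vartheta(v)=\sum_{j\in\mathbb Z}e^{-\pi vj^2}$ and
\begin{equation}
Y=\int_0^\infty\left[\vartheta(v)^3-1-v^{-3/2}\right]dv+\sum_{{\bf m}\ne0}\frac{X_{\bf m}-1}{\pi m^2}.
\end{equation}
The sum converges in mean square. Its law has no atoms, and it is unbounded below because $\sum m^{-2}$ diverges. Variables of this type are known from the condensate fluctuations \cite{CD} and the critical point \cite{Vog} of the Boltzmann-Gibbs gas. Our result is as follows.

\emph{At $\theta=\tr$ the scaled occupation numbers converge in their finite-dimensional distributions,}
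\begin{equation}
\frac{\lambda_c^2}{L^2}\,n_0\to\phi,\qquad\frac{\lambda_c^2}{L^2}\,n_{\bf m}\to\frac{X_{\bf m}}{\pi m^2},
\end{equation}
\emph{where $\phi\ge0$ and $X$ have the joint law}
\begin{equation}
P_*(dX,d\phi)\propto e^{-A(Y+\phi)^3}\,P(dX)\,d\phi,\qquad A=\frac{5\zeta(5/2)}{18\,\zeta(3/2)^3}. \label{law}
\end{equation}
\emph{Moreover, in $L^2$ of the unit cube,}
\begin{equation}
\lambda_c^2L\,G_N(L{\bf r})\to\langle\phi\rangle_*+\sum_{{\bf m}\ne0}\frac{\langle X_{\bf m}\rangle_*}{\pi m^2}\,e^{2\pi i{\bf m\cdot r}} . \label{scal}
\end{equation}
\emph{For $0<\theta<\tr$ the same limits hold with $P_*$ replaced by $P$ conditioned on $Y\le0$, and with $\phi=-Y$.}

For the proof we use the gamma function representation \cite{RML},
\begin{equation}
W(E)\propto\int_0^\infty b^{\kappa-1}e^{-b(E_0+E)}\,db,\qquad\kappa=\frac N\theta+1,\qquad E_0=\frac{NT}\theta,
\end{equation}
and treat $b=e^{\ell}/T_c$ as an additional random variable. Given $E$, it has a gamma distribution with shape $\kappa$ and mean $\kappa/(E_0+E)$. We have shown that $E/N$ concentrates exponentially at $u(T_c)$, where this mean tends to $1/T_c$. For any $\delta>0$ the region $|\ell|>\delta$ therefore has exponentially small probability, and we may discard it.

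The joint law of $\ell$ and the occupation numbers is proportional to
\begin{equation}
e^{H(\ell)}\,d\ell\;P_{1/b,0}(dn)\,1\{N'\le N\},\qquad
H=\kappa\ell-\frac{E_0}{T_c}(e^\ell-1)+\ln\frac{\Xi(1/b,0)}{\Xi(T_c,0)} .
\end{equation}
Write $\lambda=\lambda_ce^{\ell/2}$. The function $b\varepsilon_{\bf k}/(e^{b\varepsilon_{\bf k}}-1)$ is smooth and rapidly decreasing in ${\bf k}$. Poisson summation thus gives $d\ln\Xi/d\ell=-\frac32\zeta(5/2)(L/\lambda)^3+O(1)$. Using $E_0/T_c=N(1/\theta-3\gamma/2)$, we obtain $H=N\psi(\ell)+O(|\ell|)$, with
\begin{equation}
\psi(\ell)=\frac\ell\theta-\left(\frac1\theta-\frac{3\gamma}2\right)(e^\ell-1)+\gamma\,(e^{-3\ell/2}-1).
\end{equation}
Here $\psi(0)=\psi'(0)=0$ and $\psi''(0)=1/\tr-1/\theta$. At $\theta=\tr$ we also have $\psi'''(0)=-45\gamma/8$.

Introduce
\begin{equation}
\tau=\frac{\lambda^2}{L^2},\qquad y=\frac{\rho\lambda^3-\zeta(3/2)}{\sqrt\tau},\qquad
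Y_L=\tau N'-\frac{\zeta(3/2)}{\sqrt\tau}.
\end{equation}
Then $\tau n_0=y-Y_L$, and the constraint $N'\le N$ becomes $Y_L\le y$. Since $y=\frac32\zeta(3/2)(L/\lambda_c)\,\ell\,[1+O(\ell)]$ and $N=\zeta(3/2)(L/\lambda_c)^3$, at $\theta=\tr$ we find
\begin{equation}
H=-Ay^3\,[1+O(\ell)]+O(|\ell|). \label{H}
\end{equation}

Under $P_{1/b,0}$ the $n_{\bf m}$ are independent geometric variables with ratios $e^{-\pi\tau m^2}$. Hence $\tau n_{\bf m}\to X_{\bf m}/\pi m^2$ as $\tau\to0$, and their variances are bounded by the summable sequence $(\pi m^2)^{-2}$. The mean of $Y_L$ is the Riemann sum
\[
\tau\sum_{j\ge1}\left[\vartheta(j\tau)^3-1-(j\tau)^{-3/2}\right].
\]
It follows that $Y_L\to Y$ jointly with these variables, with bounded second moments. At fixed $y$ the unnormalized law therefore converges to $e^{-Ay^3}1\{Y\le y\}P(dX)$. With $\phi=y-Y$, this is Eq.~(\ref{law}).

It remains to justify the integration over $y$. For $y\ge-4$, Eq.~(\ref{H}) with small $\delta$ gives an integrable bound. For $y<-4$ the factor $e^{-Ay^3}$ grows, and the constraint has to compensate for it. For $a>0$, the mean of $e^{a(y-Y_L)}$ under $P_{1/b,0}$ equals $e^{a\tau N}\,\Xi(1/b,a\tau)/\Xi(1/b,0)$. Since $\vartheta(v)\ge\max(1,v^{-1/2})$, we have $\vartheta(v)^3-1\ge v^{-3/2}-\min(1,v^{-3/2})$, and so
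\begin{align}
\ln\frac{\Xi(1/b,0)}{\Xi(1/b,a\tau)}&=\sum_{j\ge1}\frac{1-e^{-ja\tau}}{j}\left[\vartheta(j\tau)^3-1\right]\nonumber\\
&\ge\tau^{-3/2}\left[\zeta(5/2)-g_{5/2}(e^{-a\tau})\right]-3a .
\end{align}
Choose $a=y^2/4\pi>1$, so that $a\tau=O(\ell^2)$. By Eq.~(\ref{Rob}), the logarithm of the mean of $e^{a(y-Y_L)}$ is at most
\begin{equation}
ay+\tfrac43\sqrt\pi\,a^{3/2}+3a+O(\sqrt\tau\,a^2)
=-\frac{|y|^3}{12\pi}\,[1+O(\ell)]+\frac{3y^2}{4\pi}. \label{tail}
\end{equation}
Both $1\{Y_L\le y\}$ and $[y-Y_L]_+$ are bounded by $e^{a(y-Y_L)}$. Moreover,
\[
12\pi A=\frac{3}{3+2a_+}<1 .
\]
For small $\delta$, Eqs.~(\ref{H}) and (\ref{tail}) therefore give the integrable bound $Ce^{-c|y|^3}$. Dominated convergence proves Eq.~(\ref{law}), and also the convergence of the mean of $\lambda_c^2n_0/L^2$.

By Eq.~(\ref{IR}), the other scaled occupation numbers are uniformly integrable on $\mathcal D$, and their means there are bounded by the square summable sequence $C/m^2$. The complement of $\mathcal D$ contributes at most $Ne^{-cN}$ to $\sum_{\bf m}\langle n_{\bf m}\rangle$. Parseval's identity now gives Eq.~(\ref{scal}).

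For $0<\theta<\tr$ we have $\psi''(0)<0$, so $e^H\le Ce^{-cN\ell^2}$ for $|\ell|\le\delta$. We integrate over $\sqrt N\ell$ instead of $y$. At fixed $\sqrt N\ell$ we have $y=O(L^{-1/2})\to0$, and $P(Y\le0)>0$. Dominated convergence gives the remaining statement.

In the canonical ensemble $b$ is not random. At any fixed $y$, the same calculation gives $P$ conditioned on $Y\le y$, with $Y+\phi=y$. Regime (i) thus has the canonical scaling law with $y=0$. Under Eq.~(\ref{law}), in contrast, $Y+\phi$ has a density proportional to $e^{-Ay^3}P(Y\le y)$. The tricritical law is therefore singular with respect to each of the canonical ones.

\section{Conclusions}\label{3}

We have determined the correlation function of the ideal Bose gas with the full Tsallis weights, for every finite $\theta=\lim N(q-1)<2/3$. It decreases strictly with $\theta$ at all temperatures and all nonzero distances, and it decays exponentially in the normal phase. The reduction of correlations for $q>1$ reported in Ref.~\cite{U} therefore survives the removal of the approximation.

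What factorization misses is the nature of the transition. The exponents are standard only for $\theta<\tr$. They change at $\tr$, where the correlations on the scale of the system obey Eqs.~(\ref{law}) and (\ref{scal}). For $\tr<\theta<2/3$ the gas condenses discontinuously, without a divergent correlation length.

As in Ref.~\cite{U}, we have compared ensembles at the same value of $T=1/\beta$. Other forms of the energy constraint \cite{TMP} give the same family of states with a different label. If the states are labeled by $T_*$, the correlation function at fixed ${\bf R}$ is the standard one, and regime (iii) appears as an interval of temperatures around $T_c$ that no limiting phase attains. We have not treated the marginal value $\theta=2/3$, nor the relative weights of the two phases exactly on the first-order line.

\end{document}
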